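\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{corA}{Corollary \ref{cor:generic}}
\newtheorem*{thmB}{Theorem \ref{thm:sharp}}
\newcommand{\HH}{\mathbb H}
\newcommand{\hU}{\widehat U}

\begin{document}
\title{Counting Horowitz--Randol classes of curves\\ in Euclidean cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: Call two closed curves on a closed oriented surface of genus at least $2$ equivalent if their lengths agree in every Euclidean cone metric having at most $N$ cone angles greater than $2\pi$. Nothing is assumed about the holonomy or the number of smaller cone angles. We prove that the curves of length at most $L$ fall into only $e^{o(L)}$ classes, so that almost every curve lies in a class of the largest possible exponential size. This covers the metrics coming from $q$--differentials, for which Bankovic proved that the size of the classes is unbounded. For $N\ge5$ we show that $o(L)$ cannot be replaced by $L^\beta$ for any $\beta<1$.

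\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$, and let $\mathcal C(S)$ be the set of nontrivial homotopy classes of unoriented closed curves on $S$. For a metric $m$, write $l_m(\gamma)$ for the least length of a curve in the class $\gamma$. Horowitz \cite{Ho} and Randol \cite{Ra} found arbitrarily large subsets of $\mathcal C(S)$ on which $l_m$ is constant for each hyperbolic metric $m$. Leininger \cite{Le} proved the same for the metrics coming from quadratic differentials, and asked which other families of metrics behave in this way.

Bankovic answered this for the family $Flat(S,q)$ of metrics coming from holomorphic $q$--differentials. Write $\gamma\equiv_q\gamma'$ if $l_m(\gamma)=l_m(\gamma')$ for all $m\in Flat(S,q)$.

\begin{thm}\label{thm:B} \cite{Ba} Given $q_0$ and $k$, there are $k$ distinct elements of $\mathcal C(S)$ that are $\equiv_q$--equivalent for all $q\le q_0$.
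\end{thm}

Her curves lie in a specially chosen free subgroup of $\pi_1(S)$, and the proof uses both finite holonomy and non-positive curvature. We remove these two hypotheses, and show that the conclusion holds for almost every curve.

A \emph{saddle} of a Euclidean cone metric is a cone point of angle greater than $2\pi$. For $N\ge1$ let $Cone(S,N)$ be the set of all Euclidean cone metrics on $S$ with at most $N$ saddles. Any number of cone angles smaller than $2\pi$ is allowed, so this family is infinite dimensional. It contains $Flat(S,q)$ when $N\ge q|\chi(S)|$. Define
$$\gamma\equiv^N\gamma'\quad\Longleftrightarrow\quad l_m(\gamma)=l_m(\gamma')\ \text{ for all } m\in Cone(S,N).$$
To count curves, fix a hyperbolic metric on $S$, with length function $|\gamma|$. The set $\mathcal C_L=\{\gamma:|\gamma|\le L\}$ has $e^{L+o(L)}$ elements \cite{Hu}. Let $E_N(L)$ be the number of $\equiv^N$--classes that meet $\mathcal C_L$.

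\begin{thmA} For every $N$, $\ \log E_N(L)=o(L)$ as $L\to\infty$.
\end{thmA}

\begin{corA} For every $N$ and $\epsilon>0$, the proportion of curves in $\mathcal C_L$ that are $\equiv^N$--equivalent to at least $e^{(1-\epsilon)L}$ curves in $\mathcal C_L$ tends to $1$ as $L\to\infty$.
\end{corA}

The case $N=q_0|\chi(S)|$ contains Theorem \ref{thm:B}. The exponential rate in the corollary is the best possible, since it is the growth rate of $\mathcal C_L$. The bound on the number of saddles cannot be dropped, because any two curves have different lengths in some non-positively curved Euclidean cone metric \cite{Ba}. Finally, Theorem \ref{thm:main} admits no power saving.

\begin{thmB} For every $N\ge5$ and $\beta<1$, $\ \log E_N(L)\ge L^\beta$ for all large $L$.
\end{thmB}

The metrics used for this lower bound have cone angles smaller than $2\pi$. We do not decide whether there is a power saving for the coarser relations $\equiv_q$.

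Section \ref{sec:back} collects facts about shortest paths and words. In Section \ref{sec:split} we define splitting words, at which a curve can be cut and reassembled without changing its length. Section \ref{sec:entropy} shows that the words which fail to split some metric in $Cone(S,N)$ grow subexponentially. We deduce Theorem \ref{thm:main} in Section \ref{sec:count} and prove Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\medskip
\textbf{Notes}: The idea that lengths become additive when geodesics are forced through cone points appears in \cite{Ba}, \cite{DLR} and \cite{Lo}. It is related to the gaps in the support of the Liouville current of a cone metric \cite{Fr}, \cite{BL}. Proposition \ref{prop:entropy} is modelled on Katok's theorem that a polygonal billiard has zero entropy \cite{Ka}, and on the Birman--Series theorem \cite{BS}. Like Katok we argue with an invariant measure, but we need a bound that is uniform over a noncompact family of marked metrics. Later work on curves in $q$--differential metrics includes \cite{Lo}, \cite{FL} and \cite{PS}, and a related equivalence defined by intersection numbers is studied in \cite{PX}. I know of no earlier strengthening of Theorem \ref{thm:B}.

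\section{Background}\label{sec:back}

Using the fixed hyperbolic metric, identify the universal cover of $S$ with the disk $\HH$, with origin $0$ and deck group $\Gamma$.

\subsection{Euclidean cone metrics}

A \emph{Euclidean cone metric} is a geodesic metric that is locally Euclidean except at finitely many points, near each of which it is a cone of some angle $c(x)>0$. The Gauss--Bonnet formula reads $\sum_x(c(x)-2\pi)=2\pi|\chi(S)|$, so there is always a saddle. For a metric in $Flat(S,q)$ each cone point has $c(x)-2\pi\ge2\pi/q$. Hence $Flat(S,q)\subset Cone(S,q|\chi(S)|)$.

From now on $m$ is a Euclidean cone metric and $d_m$ is the lifted distance on $\HH$. No shortest path has a cone point of angle less than $2\pi$ in its interior. The following fact is classical (compare \cite{Mo}).

\begin{lem}\label{lem:stable} For $1\ne\gamma\in\Gamma$ and $o\in\HH$, $\ l_m(\gamma)=\lim_n d_m(o,\gamma^no)/n$.
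\end{lem}

\begin{proof} The limit is clearly at most $l_m(\gamma)$. Conversely, take a polygonal loop of degree $n$ in general position in the annulus $\HH/\langle\gamma\rangle$, and resolve its crossings respecting the orientation. We get simple loops, whose degrees are $0$ or $\pm1$ and add up to $n$. So the length is at least $n\,l_m(\gamma)$.
\end{proof}

\subsection{Lines and half-planes}

Let $G$ be the space of oriented hyperbolic geodesics $y=(y^-,y^+)$ in $\HH$. Write $U^+(y)$ and $U^-(y)$ for the open half-planes to the left and right of $y$. The open arcs at infinity bounding them are the \emph{left arc} and \emph{right arc} of $y$. Write $y<z$ if the closure of the left arc of $z$ lies in the left arc of $y$. This is an open condition.

A \emph{line} is an isometric embedding $\mathbb R\to(\HH,d_m)$. Every line or shortest path is within a Hausdorff distance depending only on $m$ of the hyperbolic geodesic with the same ends \cite[III.H.1.7]{BH}. A \emph{line of $y$} is a line from $y^-$ to $y^+$. By the Arzel\`a--Ascoli theorem every $y$ has a line, and it may have many. A line has an open left side and an open right side. Let $X_m^+(y)$, respectively $X_m^-(y)$, be the set of points lying in the left, respectively right, side of \emph{every} line of $y$. For $y<z$ define the \emph{width}
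$$w_m(y,z)=\inf\{d_m(\lambda,\lambda'):\lambda\text{ a line of }y,\ \lambda'\text{ a line of }z\}.$$
Again by Arzel\`a--Ascoli, the infimum is attained and $w_m$ is lower semicontinuous. We omit $m$ from the notation when it is fixed.

\begin{lem}\label{lem:width}
\begin{enumerate}
\item[(a)] If $U^+(z)\subset U^+(y)$, then $X^+(z)\subset X^+(y)$ and $X^-(y)\subset X^-(z)$.
\item[(b)] If $y<z$, $p\notin X^+(y)$ and $p'\notin X^-(z)$, then $d(p,p')\ge w(y,z)$.
\item[(c)] If $y<z<z'$, then $w(y,z')\ge w(y,z)+w(z,z')$.
\end{enumerate}
\end{lem}

\begin{proof} (a) Let $\lambda$ be a line of $y$. Two points in its closed left side are joined by a shortest path in that side: replace the part of any shortest path between its first and last contact with $\lambda$ by a segment of $\lambda$. Letting the points tend to the ends of $z$ gives a line $\lambda'$ of $z$ in the closed left side of $\lambda$. The right side of $\lambda$ is connected and misses $\lambda'$, so it lies in the right side of $\lambda'$. Hence the left side of $\lambda'$, which contains $X^+(z)$, lies in the left side of $\lambda$. Reversing orientations gives the second inclusion.

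(b) The point $p$ is in the closed right side of some line of $y$, and $p'$ is in the closed left side of some line of $z$. If $w(y,z)>0$ these lines are disjoint, and every path from $p$ to $p'$ meets both.

(c) If both terms are positive, a line of $z$ separates the lines of $y$ from those of $z'$. If one of them is zero, use (a) and (b).
\end{proof}

The next lemma compares the two kinds of half-plane with a constant that does not depend on $m$.

\begin{lem}\label{lem:center} Let $R$ be $1$ plus the hyperbolic diameter of $S$, and let $\hU^\pm(y)$ be the closed hyperbolic $R$--neighborhood of $U^\pm(y)$. For every $m$, each $\Gamma$--orbit in $\HH$ contains a point $x$ such that for all $g\in\Gamma$ and $y\in G$,
$$gx\in X_m^\pm(y)\ \Longrightarrow\ g0\in\hU^\pm(y).$$
\end{lem}

We call such a point \emph{centered}.

\begin{proof} Take any $x$ in the orbit and consider the half-planes $U^+(y)$ for which $x\in X^+(y)$. Any two of them meet, since $U^+(z)\subset U^-(y)$ would give $X^+(z)\subset X^-(y)$. So any three of them contain the three sides of a hyperbolic triangle, and their closed $1$--neighborhoods have a common point. These neighborhoods are convex. Every point at infinity lies in the right arc of some $y$ with $x\in X^+(y)$, so finitely many of the neighborhoods have compact intersection. By Helly's theorem in the Klein model, they all have a common point. Translate $x$ so that this point is within $R-1$ of $0$. This gives the implication for $g=1$ and the sign $+$. The other cases follow by translating and reversing $y$.
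\end{proof}

\subsection{Closed curves and words}

Fix an ordered finite symmetric generating set $\mathcal A$ of $\Gamma$. A word is \emph{normal} if it is lexicographically first among the shortest words representing the same element. Subwords of normal words are normal. A finite or infinite path in the Cayley graph is normal if its finite subpaths spell normal words.

\begin{lem}\label{lem:normal} There is $k_0$ such that at most $k_0$ normal paths run from one given point of $\Gamma\cup\partial\HH$ to another. There are $\kappa$ and $C$ such that for each $\gamma\ne1$, the element $\gamma^\kappa$ is conjugate to a word $W$ of length at most $C|\gamma|$ all of whose powers are normal.
\end{lem}

\begin{proof} Geodesics in the Cayley graph with the same ends are uniformly close. Given finitely many distinct normal paths with the same ends, we can therefore find two balls of a fixed radius that meet them all, so far apart that the subpaths between the balls are distinct. A finite normal path is determined by its endpoints, and this gives $k_0$. Taking a limit produces a normal path from the repelling to the attracting point of $\gamma$. Since $\gamma$ permutes such paths, $\gamma^\kappa$ translates along each of them for $\kappa=k_0!$. Let $W$ be the word read along one such translation. Its length is the stable word length of $\gamma^\kappa$, which is comparable to $|\gamma|$.
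\end{proof}

Let $\Omega\subset\mathcal A^{\mathbb Z}$ be the set of sequences whose finite subwords are normal, and let $T$ be the shift. A sequence $\omega\in\Omega$ defines a path $g_0=1$, $g_{t+1}=g_t\omega_t$. The set of points $g_t0$ is within a uniform Hausdorff distance $R_0$ of a geodesic $\pi(\omega)=(\xi(\omega),\eta(\omega))\in G$. The map $\pi$ is continuous, and $\pi(T^t\omega)=g_t^{-1}\pi(\omega)$. The point $\xi$ depends only on $(\omega_t)_{t<0}$, and $\eta$ only on $(\omega_t)_{t\ge0}$.

\section{Splitting words}\label{sec:split}

For each $m$ choose a centered point $o_m$, and put $D_m(g)=d_m(o_m,go_m)$. A normal word $V$ \emph{splits} $m$ if
\begin{equation}\label{eq:split}
D_m(V'VV'')=D_m(V'V)+D_m(VV'')-D_m(V)
\end{equation}
whenever $V'VV''$ is normal. Equivalently, $D_m(V'VV'')$ is a function of $V'$ plus a function of $V''$. So a normal word with a subword that splits $m$ also splits $m$.

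\begin{lem}\label{lem:pinch} Let $\omega\in\Omega$ and $y<\pi(\omega)<z$. There is $n$ such that the word $\omega_{-n}\cdots\omega_{n-1}$ splits every metric $m$ with $w_m(y,z)=0$.
\end{lem}

\begin{proof} The ends of $y$ and $z$ cut $\partial\HH$ into four open arcs. Let $I^-$ and $I^+$ be those containing $\xi(\omega)$ and $\eta(\omega)$. Choose $e_-,e_+\in G$ whose left arcs contain $\xi(\omega)$ and $\eta(\omega)$ and have closures in $I^-$ and $I^+$. For large $n$, every finite normal path that extends $g_{-n},\dots,g_n$ runs from a vertex $g$ with $g0\notin\hU^-(e_-)$ to a vertex $h$ with $h0\notin\hU^-(e_+)$. This $n$ does not depend on $m$, and $go_m\notin X^-(e_-)$, $ho_m\notin X^-(e_+)$. So it is enough to find a point $u$ such that
\begin{equation}\label{eq:align}
d(a,b)=d(a,u)+d(u,b)
\end{equation}
for all $a\notin X^-(e_-)$ and $b\notin X^-(e_+)$.

Since $w(y,z)=0$, a line $\lambda$ of $y$ meets a line $\lambda'$ of $z$. Let $u$ and $v$ be their first and last common points along $\lambda$. Both lines realize distances, so all common points lie between $u$ and $v$ on $\lambda'$ too. If $\lambda'$ reached $v$ strictly before $u$, the four remaining rays would form disjoint arcs from $y^-$ to $z^+$ and from $z^-$ to $y^+$. These pairs link, so this is impossible. Thus the two backward rays form an arc $A$ through $u$, and the two forward rays form an arc $B$ through $v$. Let $P$ be the closed side of $A$ facing $I^-$, and $Q$ the closed side of $B$ facing $I^+$. Then $P\cap Q\subset\{u\}$.

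Call a pair $(a,b)$ \emph{aligned} if it satisfies \eqref{eq:align}. The triangle inequality gives two rules.
\begin{enumerate}
\item[(i)] An aligned pair stays aligned when its points are moved along shortest paths toward $u$.
\item[(ii)] If a shortest path from $a$ to $b$ passes through both points of an aligned pair, then $(a,b)$ is aligned.
\end{enumerate}
Take $a\in\lambda$, $a'\in\lambda'$ far out on $A$, and $b\in\lambda$, $b'\in\lambda'$ far out on $B$. The pairs $(a,b)$ and $(a',b')$ are aligned. Shortest paths from $a$ to $b'$ and from $a'$ to $b$ follow crossing hyperbolic geodesics, so they meet, and
$$d(a,b')+d(a',b)\ge d(a,b)+d(a',b')=d(a,u)+d(u,b')+d(a',u)+d(u,b).$$
Hence $(a,b')$ and $(a',b)$ are aligned. By (i) all pairs in $A\times B$ are aligned, and by (ii) so are all pairs in $P\times Q$. Let $P'$ and $Q'$ be the unions of all shortest paths to $u$ from points of $P$ and of $Q$. By (i) all pairs in $P'\times Q'$ are aligned. In particular $P'\cap Q'=\{u\}$.

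We claim that each line of $e_-$ lies in $P'$. Both its ends lie in $P$. Consider a maximal subarc outside $P$, with endpoints $p,p'\in A$. If $p$ and $p'$ are on the same closed ray of $A$, the subarc can replace a segment of that ray, so it lies in $P'$. Otherwise it meets $\lambda$ at a point $x$ strictly after $u$. Then $x\in Q'$, and
$$d(p,p')=d(p,x)+d(x,p')=d(p,u)+d(u,p')+2d(u,x),$$
contradicting the triangle inequality. Likewise each line of $e_+$ lies in $Q'$.

Now let $a\notin X^-(e_-)$ and $b\notin X^-(e_+)$. These points lie in the closed left sides of a line of $e_-$ and a line of $e_+$. The two lines share at most one point, so neither closed left side meets the interior of the other. A shortest path from $a$ to $b$ therefore meets both lines, and $(a,b)$ is aligned by (ii).
\end{proof}

\section{Words that do not split}\label{sec:entropy}

Let $B_m(n)$ be the set of normal words of length $n$ that do not split $m$. Let $B(n)$ be the union of the $B_m(n)$ over $m\in Cone(S,N)$. This section is devoted to the following.

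\begin{prop}\label{prop:entropy} $|B(n)|\le e^{o(n)}$.
\end{prop}

We argue by contradiction. If the proposition fails, there are metrics $m_j$ and a measure of positive entropy such that disjoint typical geodesics eventually have disjoint $m_j$--lines. Positive entropy gives a typical geodesic two neighbors, one not separated from it by saddles in the past and one not separated from it by saddles in the future. Away from saddles the distance between two lines is concave. This yields a common lower bound for all widths, which is incompatible with Lemma \ref{lem:width}(c).

\subsection{A limiting measure}

Put $b(n)=\max_m|B_m(n)|$. For a given $n$ there are at most $2^{|\mathcal A|^n}$ possibilities for the set $B_m(n)$. A word in $B_m(kn)$ is a product of $k$ words in $B_m(n)$, so
$$|B(kn)|\le 2^{|\mathcal A|^n}\,b(n)^k.$$
Also $|B(n)|$ is submultiplicative. So if the proposition fails, there is $h>0$ with $b(n)\ge e^{hn}$ for all $n$. We assume this for the rest of the section.

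Choose $m_j\in Cone(S,N)$ with $|B_{m_j}(j!)|\ge e^{hj!}$. Then $|B_{m_j}(n)|\ge e^{hn}$ for $n\le j$. We write $d_j,w_j,X_j^\pm$ for the objects attached to $m_j$, and \emph{eventually} means for all large $j$. After passing to a subsequence, for each $n$ the set $B_{m_j}(n)$ eventually equals a fixed set $B_\infty(n)$. Let $Y\subset\Omega$ consist of the sequences whose subwords all lie in $\bigcup_nB_\infty(n)$.

For each $n$, compactness gives $k$ such that the middle $n$ letters of any word in $B_\infty(n+2k)$ occur in $Y$. Cutting long words into blocks, we see that at least $e^{hn}$ words of length $n$ occur in $Y$. So $Y$ has positive topological entropy. By the variational principle \cite[Chapter 8]{Wa}, it carries an ergodic invariant probability measure $\nu$ of entropy $h(\nu)>0$. Let $\mu$ be a finite measure on $G$ obtained by summing the $\Gamma$--translates of $\pi_*\nu$ with positive weights.

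A small neighborhood of $y\in G$ has four open \emph{quadrants}, according to the directions in which the two ends of $y$ are moved. One consists of geodesics $z>y$, one of geodesics $z<y$, and the other two of geodesics that cross $y$, in the two possible directions.

\begin{lem}\label{lem:atoms}
\begin{enumerate}
\item[(a)] Let $Z$ be a Borel function on $Y$ with finitely many values that determines $\omega_0$, and put $Z_t=Z\circ T^t$. Almost surely, the law of $\eta$ given $(Z_t)_{t<0}$ and the law of $\xi$ given $(Z_t)_{t\ge0}$ have no atoms.
\item[(b)] For a Borel set $E\subset G$, $\mu$--almost every $y\in E$ is a limit of points of $E$ from each quadrant.
\end{enumerate}
\end{lem}

\begin{proof} (a) The process $(Z_t)$ has entropy $h(\nu)$. By the chain rule and the ergodic theorem, the conditional probability of the observed values of $Z_0,\dots,Z_{n-1}$ given $(Z_t)_{t<0}$ is almost surely $e^{-nh(\nu)+o(n)}$. So the conditional law of $\omega$ has no atoms. Given the past, $\eta$ determines $\omega$ up to $k_0$ possibilities by Lemma \ref{lem:normal}. The same argument applies with time reversed.

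(b) It is enough to treat $\pi_*\nu$. By (a), the law of either end given the other has no atoms. For a measure without atoms on a circle, a Borel set has positive measure in every one-sided neighborhood of almost every one of its points. Applying this to the law of $\eta$ given $\xi$, we find $E'\subset E$ of full measure in $E$ whose points can be approached in $E$ by moving $\eta$ alone, in either direction. Now apply the same fact to $E'$ and the law of $\xi$ given $\eta$.
\end{proof}

Call a pair $y<z$ \emph{charged} if $y<y'<z$ for some $y'\in\operatorname{supp}\mu$. In that case $g^{-1}y<\pi(\omega)<g^{-1}z$ for some $g\in\Gamma$ and $\omega\in Y$. Each subword of $\omega$ eventually fails to split $m_j$, so Lemma \ref{lem:pinch} gives
\begin{equation}\label{eq:pos}
w_j(y,z)>0\ \text{ eventually, for every charged pair } y<z.
\end{equation}
Fix a countable dense $\Gamma$--invariant set $G_0\subset G$. A \emph{scale} is a sequence $c=(c_j)$ of the form $c_j=\min_iw_j(y_i,z_i)$, for finitely many charged pairs $y_i<z_i$ in $G_0$. There are countably many scales, each is eventually positive, and the minimum of two scales is a scale.

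\subsection{Positions of the saddles}

Choose centered points $x_{j,1},\dots,x_{j,N}$ representing the orbits of saddles of $m_j$, with repetitions if necessary. A \emph{label} is a pair $s=(g,i)\in\Gamma\times\{1,\dots,N\}$. We put $x_j(s)=gx_{j,i}$ and say that $s$ is \emph{located} at $g0$. Only finitely many labels are located in a bounded set. Pass to a further subsequence so that, for all $s$ and all $z\in G_0$, each statement $x_j(s)\in X^\pm_j(z)$ is eventually true or eventually false.

For $y\in G$, say that $s$ is \emph{left of} $y$ if there is $z>y$ in $G_0$ with $x_j(s)\in X_j^+(z)$ eventually. Say that $s$ is \emph{right of} $y$ if there is $z<y$ in $G_0$ with $x_j(s)\in X_j^-(z)$ eventually. These conditions are $\Gamma$--equivariant and open in $y$. If $s$ is left of $y$, then $x_j(s)\in X_j^+(y)$ eventually, so $s$ is located in $\hU^+(y)$. The corresponding statement holds on the right. In particular no label is on both sides of $y$.

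Call $y$ \emph{typical} if every label is left or right of $y$, and $y$ is a limit of points of $\operatorname{supp}\mu$ from each quadrant.

\begin{lem}\label{lem:typical} $\mu$--almost every $y$ is typical.
\end{lem}

\begin{proof} The second condition holds almost everywhere by Lemma \ref{lem:atoms}(b). Suppose that some label $s$ is on neither side of the geodesics in a set of positive measure. By Lemma \ref{lem:atoms}(b) this set contains three points $y<y'<y''$ of $\operatorname{supp}\mu$. Choose $z,z'\in G_0$ with $y<z<y'<z'<y''$. Eventually $x_j(s)$ lies in neither $X_j^+(z)$ nor $X_j^-(z')$. Lemma \ref{lem:width}(b) gives $w_j(z,z')=0$, contradicting \eqref{eq:pos}.
\end{proof}

It follows that a typical geodesic is a limit of typical geodesics from each quadrant. Also, if $y<z$ and one of them is typical, then a charged pair from $G_0$ lies between them, so $w_j(y,z)$ is bounded below by a scale.

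Let $y=(\xi,\eta)$ be typical and let $c$ be a scale. A \emph{forward $c$--branch} of $y$ is a typical geodesic $\alpha=(\xi,\eta')$ for which there are $a>y$ and $e_1<e_2<e_3$ in $G$ with the following properties.
\begin{enumerate}
\item[(B1)] The left arc of $a$ contains $\eta'$, the left arc of $e_3$ contains $\eta$ and $a^+$, and the right arc of $e_1$ contains $\xi$ and $\eta'$.
\item[(B2)] The widths $w_j(y,a)$, $w_j(e_1,e_2)$ and $w_j(e_2,e_3)$ are eventually at least $c_j$.
\item[(B3)] Every label that is left of $y$, right of $\alpha$, and located in $\hU^-(e_3)$ is left of $a$.
\end{enumerate}
Write $[\eta,\eta']$ for the closed arc from $\eta$ to $\eta'$ that avoids $\xi$. By (B1) it is covered by the left arcs of $e_3$ and $a$. A \emph{backward $c$--branch} $\beta=(\xi',\eta)$ is defined in the same way, with $\eta,\xi,\xi',a^-$ in place of $\xi,\eta,\eta',a^+$. Both kinds of branch lie to the left of $y$.

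\begin{lem}\label{lem:branch} There is a single scale $c$ such that $\mu$--almost every $y$ has forward and backward $c$--branches arbitrarily close to $y$.
\end{lem}

\begin{proof} We first show that for $\nu$--almost every $\omega$, the geodesic $y=\pi(\omega)=(\xi,\eta)$ has a forward $c$--branch in $\pi(Y)$ for some $c$.

Put $R_1=R+R_0+1$. Let $Z(\omega)$ record $\omega_0$ and the set of labels that are located within $R_1$ of $0$ and are left of $\pi(\omega)$. By Lemmas \ref{lem:atoms}(a) and \ref{lem:typical}, for almost every $\omega$ there is $\omega'\in Y$ with $Z_t(\omega')=Z_t(\omega)$ for all $t<0$, such that $\alpha=\pi(\omega')=(\xi,\eta')$ is typical and $\eta'$ is in the left arc of $y$. The geodesics $y$ and $\alpha$ are asymptotic at $\xi$. So a point of $\hU^+(y)\cap\hU^-(\alpha)$ close enough to $\xi$ is within $R+1$ of $y$, and hence within $R_1$ of some $g_t0$ with $t<0$. The choice of $\omega'$ now gives:
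\begin{equation}\label{eq:past}
\text{no label located close enough to $\xi$ is left of $y$ and right of $\alpha$.}
\end{equation}

We may assume that $y$ is typical and that $\omega$ is recurrent. Choose typical geodesics $e_1'<e_2'<e_3'$ that cross $y$ and have $\eta$ in their left arcs. Let $t\to+\infty$ along a sequence with $T^t\omega\to\omega$. Then $g_te_i'$ crosses $y$ near $g_t0$ at an angle bounded away from $0$ and $\pi$, so its left arc is a neighborhood of $\eta$ shrinking to $\eta$. Put $e_i=g_te_i'$, with $t$ so large that $\xi$ and $\eta'$ lie in the right arc of $e_1$.

Choose $a_0>y$ so close to $y$ that (B1) holds for $a=a_0$. Consider the labels satisfying the hypotheses of (B3) that are located in $\hU^-(a_0)$. They are located in
$$\hU^+(y)\cap\hU^-(\alpha)\cap\hU^-(e_3)\cap\hU^-(a_0).$$
The intersection of the first two sets accumulates at infinity on $\{\xi\}\cup[\eta,\eta']$, so the whole intersection accumulates only at $\xi$. By \eqref{eq:past} there are finitely many of these labels. Choose a typical $a$, with $y<a<a_0$, so close to $y$ that they are all left of $a$. A label not located in $\hU^-(a_0)$ cannot be right of $a$, so it is left of $a$ too. Thus (B1) and (B3) hold, and (B2) holds for some scale.

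For a scale $c$, let $Y_c$ be the set of $\omega$ such that $\pi(\omega)$ has a forward $c$--branch in $\pi(Y)$. This set is analytic, hence measurable. There are countably many scales, so $\nu(Y_c)>0$ for some $c$. By ergodicity, almost every $\omega$ has $T^t\omega\in Y_c$ for arbitrarily large $t$. Translating by $g_t$ gives a forward $c$--branch of $\pi(\omega)$ that passes within $R_0$ of $g_t0$. These branches converge to $\pi(\omega)$. Backward branches are found in the same way. Take the minimum of the two scales, and note that the conclusion is $\Gamma$--invariant.
\end{proof}

\subsection{Concavity}

\begin{lem}\label{lem:concave} Suppose that a typical $y$ has forward and backward $c$--branches arbitrarily close to it. Then for every $z>y$, eventually $w_j(y,z)\ge c_j/2$.
\end{lem}

\begin{proof} Choose a forward $c$--branch $\alpha=(\xi,\eta')<z$ with data $a,e_1,e_2,e_3$, and a backward $c$--branch $\beta<z$ with data $b,f_1,f_2,f_3$. The left arcs of $a$, $e_3$ and $f_3$ cover $\{\xi\}\cup[\eta,\eta']$. So if $y_0<y$ is close to $y$ and $\alpha''>\alpha$ is close to $\alpha$, the set
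\begin{equation}\label{eq:five}
\hU^+(y_0)\cap\hU^-(\alpha'')\cap\hU^-(a)\cap\hU^-(e_3)\cap\hU^-(f_3)
\end{equation}
is bounded. Let $F$ be the finite set of labels located in it. Choose a typical $\alpha'>\alpha$ so close to $\alpha$ that $\alpha'<\alpha''$, $\alpha'<z$, both ends of $\alpha'$ lie in the right arc of $e_1$, and each label in $F$ that is left of $\alpha$ is left of $\alpha'$. By (B3), each label in $F$ is right of $y$, or left of $\alpha'$, or left of $a$. So eventually
\begin{equation}\label{eq:F}
x_j(s)\in X_j^-(y)\cup X_j^+(\alpha')\cup X_j^+(a)\qquad\text{for all }s\in F.
\end{equation}
Choose $\beta'>\beta$ symmetrically. Fix $j$ so large that (B2), \eqref{eq:F} and their counterparts for $\beta$ hold, and that all charged pairs among the geodesics chosen so far have positive width. Let $\lambda,\lambda_\alpha,\lambda_\beta$ be any lines of $y,\alpha',\beta'$, and put
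$$\phi(r)=d_j(\lambda(r),\lambda_\alpha),\qquad\psi(r)=d_j(\lambda(r),\lambda_\beta).$$
These functions are positive and continuous, and tend to infinity as $r\to\pm\infty$. Let $J$ be the bounded open set on which both are less than $c_j$.

\emph{Claim:} $\phi$ and $\psi$ are concave on each component of $J$.

Let $r\in J$. There is a shortest path $\sigma$ from $\lambda(r)$ to $\lambda_\alpha$ in the closed region between $\lambda$ and $\lambda_\alpha$. Let $x\in\sigma$, so that $x\notin X_j^-(y)\cup X_j^+(\alpha')$. We apply Lemma \ref{lem:width}(b) several times.
\begin{itemize}
\item The widths $w_j(y_0,y)$ and $w_j(\alpha',\alpha'')$ are positive, so $x\in X_j^+(y_0)\cap X_j^-(\alpha'')$.
\item We have $d_j(\lambda(r),x)<c_j$, so $x\in X_j^-(a)$.
\item The line $\lambda_\alpha$ misses $X_j^+(e_1)$ by Lemma \ref{lem:width}(a), and $\phi(r)<c_j$. So $\lambda(r)\in X_j^-(e_2)$, and then $x\in X_j^-(e_3)$.
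\item In the same way $\psi(r)<c_j$ gives $\lambda(r)\in X_j^-(f_2)$, and then $x\in X_j^-(f_3)$.
\end{itemize}
If $x$ were a saddle $x_j(s)$, then $s$ would be located in the set \eqref{eq:five} by Lemma \ref{lem:center}, and \eqref{eq:F} would fail. So $\sigma$ contains no saddle. It contains no other cone point either, since it is a shortest path whose endpoints lie on lines.

A neighborhood of $\sigma$ is therefore Euclidean. In it $\lambda$ and $\lambda_\alpha$ are straight near the endpoints of $\sigma$, and $\sigma$ is perpendicular to $\lambda_\alpha$. For $r'$ near $r$, the length of the perpendicular from $\lambda(r')$ to $\lambda_\alpha$ in this neighborhood is an affine function of $r'$. It is at least $\phi(r')$, with equality at $r$. A continuous function with such an affine upper bound near every point of an interval is concave. The same argument applies to $\psi$, and the claim is proved.

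Outside $J$ we have $\phi+\psi\ge c_j$, so by the claim this holds everywhere. A path from $\lambda(r)$ to a line of $z$ meets both $\lambda_\alpha$ and $\lambda_\beta$. Its length is thus at least $\max(\phi(r),\psi(r))\ge c_j/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}] Let $c$ be the scale of Lemma \ref{lem:branch}. One of the charged pairs $y<z$ that define $c$ has $w_j(y,z)=c_j$ for infinitely many $j$. The set of geodesics between $y$ and $z$ has positive measure. By Lemma \ref{lem:atoms}(b) it contains geodesics $y_1<y_2<y_3$ to which Lemma \ref{lem:concave} applies. By Lemma \ref{lem:width}(c), eventually
$$w_j(y,z)\ge w_j(y_1,y_2)+w_j(y_2,y_3)+w_j(y_3,z)\ge\tfrac32c_j.$$
Since $c_j$ is eventually positive, this is a contradiction.
\end{proof}

\section{The equivalence relation $\equiv^N$}\label{sec:count}

We can now count the classes.

\begin{thm}\label{thm:main} For every $N$, $\ \log E_N(L)=o(L)$ as $L\to\infty$.
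\end{thm}

\begin{proof} Fix $\epsilon>0$. By Proposition \ref{prop:entropy} there is $n\ge2$ with $|B(n)|\le e^{\epsilon n}$. Given $\gamma\in\mathcal C_L$, take $W$ from Lemma \ref{lem:normal} and consider the bi-infinite periodic word $\cdots WWW\cdots$. Call a position \emph{good} if the subword of length $n$ starting there is not in $B(n)$. That subword then splits every metric in $Cone(S,N)$.

If no position is good, cutting $W$ into blocks of length $n$ shows that there are at most $CL|\mathcal A|^ne^{\epsilon CL}$ possibilities for $W$. By Lemma \ref{lem:stable}, $W$ determines the $\equiv^N$--class of $\gamma$.

Otherwise let $\cdots<i_1<i_2<\cdots$ be the good positions. Let $V_k$ be the subword occupying $[i_k,i_k+n)$, and $P_k$ the subword occupying $[i_k,i_{k+1}+n)$. We call $P_k$ a \emph{piece} of \emph{size} $i_{k+1}-i_k$. By \eqref{eq:split} and induction, the value of $D_m$ on the subword occupying $[i_1,i_{r+1}+n)$ is $D_m(V_1)+\sum_{k=1}^r(D_m(P_k)-D_m(V_k))$. So Lemma \ref{lem:stable} gives
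$$\kappa\, l_m(\gamma)=\sum_k\bigl(D_m(P_k)-D_m(V_k)\bigr)\qquad\text{for all }m\in Cone(S,N),$$
where the sum runs over the good positions in one copy of $W$. As $V_k$ is the beginning of $P_k$, the class of $\gamma$ is determined by the multiset of these pieces. Their sizes add up to at most $CL$.

A piece of size $t$ contains $\lfloor t/n\rfloor$ consecutive blocks from $B(n)$, starting at its second letter, and fewer than $2n$ other letters. So there are at most $|\mathcal A|^{2n}e^{\epsilon t}$ possible pieces of size $t$. Choose $t_0$ with
$$\sum_{t>t_0}|\mathcal A|^{2n}e^{\epsilon t}\cdot e^{-2\epsilon t}\le\tfrac12 .$$
The number of finite sequences of pieces of size greater than $t_0$, with total size at most $CL$, is then at most $e^{2\epsilon CL}\sum_{k\ge0}2^{-k}$. If $K$ is the number of possible pieces of size at most $t_0$, their multiplicities can be chosen in at most $(CL+1)^K$ ways. Altogether
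$$E_N(L)\le CL|\mathcal A|^ne^{\epsilon CL}+2(CL+1)^Ke^{2\epsilon CL}.$$
Since $C$ does not depend on $\epsilon$, the theorem follows.
\end{proof}

\begin{cor}\label{cor:generic} For every $N$ and $\epsilon>0$, the proportion of curves in $\mathcal C_L$ that are $\equiv^N$--equivalent to at least $e^{(1-\epsilon)L}$ curves in $\mathcal C_L$ tends to $1$ as $L\to\infty$.
\end{cor}

\begin{proof} There are at most $E_N(L)e^{(1-\epsilon)L}=e^{(1-\epsilon)L+o(L)}$ other curves in $\mathcal C_L$, while $|\mathcal C_L|=e^{L+o(L)}$.
\end{proof}

The same count shows that every exponentially growing set of curves contains arbitrarily large families of $\equiv^N$--equivalent curves.

\section{Metrics with five saddles}\label{sec:sharp}

\begin{thm}\label{thm:sharp} For every $N\ge5$ and $\beta<1$, $\ \log E_N(L)\ge L^\beta$ for all large $L$.
\end{thm}

The metrics we use contain a cluster of cone points of angle less than $2\pi$ that acts as a lens. Seen through it, one point has $d$ images, whose positions we can prescribe. This lets us test whether a given string of $d+1$ twisting numbers occurs in a curve.

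Let $a,b$ be standard generators of a one-holed torus in $S$. For a cyclic sequence of integers $\mathbf n=(n_1,\dots,n_r)$ put $\gamma(\mathbf n)=ba^{n_1}\cdots ba^{n_r}$. Fix $d\ge2$, distinct positive numbers $\sigma_1,\dots,\sigma_d$, and real numbers $u_k,f_k$ for $1\le k\le d$. A \emph{route} is a cyclic sequence $(k_1,\dots,k_r)$ in $\{0,\dots,d\}$. Put $x_i=0$ if $k_i=0$ and $x_i=1$ otherwise, and define
$$Q_1=\sum_{i:\,k_i\ne0}(n_{i-1}-\sigma_{k_i}n_i+u_{k_i}),\qquad Q_2=\sum_{i:\,k_i\ne0}(f_{k_i}-\sigma_{k_i}x_{i+1}).$$
Let $Q^*(\mathbf n)$ be the least value of $Q_2$ among the routes that minimize $Q_1$.

\begin{lem}\label{lem:lens} If $\gamma(\mathbf n)\equiv^5\gamma(\mathbf n')$, then $Q^*(\mathbf n)=Q^*(\mathbf n')$.
\end{lem}

\begin{proof} Take $\delta\in(0,\frac12)$, distinct $s_1,\dots,s_d\in(0,\frac12)$, real numbers $v_1,\dots,v_d$, and a large number $H$. In the plane let
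$$I=[0,\tfrac12]\times\{0\},\qquad P_k=\Bigl(s_k,\,-1-\frac{v_k}{2H}\Bigr),\qquad\rho(p)=\min_k|p-P_k|.$$
Cut $I$ into $d$ intervals, on the $k$th of which $P_k$ is the nearest of these points. Form the triangle with this interval as base and apex $P_k$. Adjacent triangles have sides of equal length at their common vertex. Gluing these sides gives a \emph{fan} with base $I$ and a single apex. The distance in the fan from the apex to $p\in I$ is $\rho(p)$. At each division point of $I$ the derivative of $\rho$ jumps down, which means that the angle of the fan there is less than $\pi$.

Let $\Sigma=(\mathbb R/\mathbb Z)\times[0,H]$ be a flat cylinder. Attach the base of the fan to $\Sigma$ along $I$, and its apex to $(\delta,H)$. Attach an edge $e$ of length $1$ from $(0,H)$ to $(0,0)$. Call the result the \emph{core}. The edge $e$, the arc $[0,\delta]\times\{H\}$ and one side of the fan form a loop. Fill this loop with a disk, made from a long flat cylinder by folding its far boundary circle in half. The disk and the fan form a band joining the two ends of $\Sigma$, so we have a one-holed torus. We identify $a$ with the bottom circle of $\Sigma$, and $b$ with the loop formed by $\{0\}\times[0,H]$ and $e$. To the boundary of the torus attach another long flat cylinder. Divide its far boundary into $2|\chi(S)|$ equal arcs and glue them in the standard commutator pattern. We obtain a Euclidean cone metric $m$ on $S$. Its only possible saddles are $(0,0)$, $(\frac12,0)$, $(0,H)$, $(\delta,H)$ and the vertex of the last gluing. So $m\in Cone(S,5)$.

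Every representative of $\gamma(\mathbf n)$ meets $\Sigma$. If the two added cylinders are long enough, a shortest one cannot reach their far ends, and it can be projected to the core without increasing its length. It is homotopic to $\gamma(\mathbf n)$ within the torus, so it must cross the band and $\Sigma$ alternately $r$ times, with twisting numbers $n_i$.

Each route describes such a loop. The $i$th crossing of the band uses $e$ if $k_i=0$, and is followed by a straight segment across $\Sigma$. If $k_i\ne0$, the loop runs straight from the apex through the $k_i$th triangle and across $\Sigma$. These loops have length $r(H+1)+O(1/H)$. Any crossing of $\Sigma$ costs at least $H$, and any crossing of the band at least $1-O(1/H)$. So a shortest loop makes no further crossings and has only $O(1/H)$ length to spare. It thus passes from the band to $\Sigma$ either from $e$ near $(0,0)$, or from the fan near some $(s_k,0)$. Near these points the fan is a single triangle and gives no shortcut between points of $I$. Hence the least length is attained by a route. Putting $s_0=v_0=0$ and expanding in $1/H$, we get
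$$l_m(\gamma(\mathbf n))=r(H+1)+\frac{Q}{2H}+O(H^{-2}),$$
where
$$Q=\min_{\text{routes}}\sum_i\bigl[(n_i+\delta x_{i+1}-s_{k_i})^2+v_{k_i}\bigr].$$
Letting $H\to\infty$ shows that $\mathbf n$ and $\mathbf n'$ have the same $r$ and the same $Q$. Now set $s_k=\delta\sigma_k$ and $v_k=2\delta u_k+\delta^2(2f_k-1-\sigma_k^2)$ for $k\ge1$. For all small $\delta$,
$$Q=\sum_in_i^2+2\min_{\text{routes}}(\delta Q_1+\delta^2Q_2)=\sum_in_i^2+2\delta\min Q_1+2\delta^2Q^*(\mathbf n).$$
Comparing coefficients of $\delta^2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}] Fix $d\ge2$. Put $A_j=2^{2^{d-j}}$ for $0\le j\le d$, so that $A_{j-1}=A_j^2$. Let $M$ be a positive integer and $K=C_dM$, where $C_d$ is a large integer depending only on $d$. A \emph{block} is a sequence of integers $(n_0,\dots,n_d)$ with $n_d=A_dK$ and $0\le n_j-A_jK<M$ for $j<d$. There are $M^d$ blocks. For a nonempty set $\mathcal P$ of blocks, let $\mathbf n_{\mathcal P}$ be their concatenation in some order. We show that the $\equiv^5$--class of $\gamma(\mathbf n_{\mathcal P})$ determines whether a given block $p=(p_0,\dots,p_d)$ belongs to $\mathcal P$.

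Take $\sigma_k=2A_k$ and $u_k=\sigma_kp_k-p_{k-1}$. To minimize $Q_1$ we choose a value $k$ independently at each junction between consecutive entries $n',n$ of $\mathbf n_{\mathcal P}$. Write $n'=A'K+O(M)$ and $n=AK+O(M)$, where $A',A\in\{A_0,\dots,A_d\}$. The choice $k=0$ costs nothing, and the choice $k\ge1$ costs
$$(n'-p_{k-1})-\sigma_k(n-p_k)=K\bigl[A'-A^2+(A-A_k)^2\bigr]+O(M),$$
with constants depending only on $d$.

At a junction between two blocks $A'=A_d$ and $A=A_0$. The bracket is smallest for $k=1$ alone, and is then negative. So $k=1$ is forced when $C_d$ is large. At the junction between $n_{j-1}$ and $n_j$ inside a block we have $A'=A^2$, so the only possible choices are $k=0$ and $k=j$. Denote them by $x_j=0$ and $x_j=1$. Both are optimal if
$$n_{j-1}-p_{j-1}=\sigma_j(n_j-p_j),$$
and otherwise $x_j$ is forced. Since $n_d=p_d$, all of $x_1,\dots,x_d$ are free exactly when the block is $p$.

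Therefore $Q^*(\mathbf n_{\mathcal P})$ is a sum over the blocks in $\mathcal P$. Each block contributes the minimum, over its free variables, of
\begin{equation}\label{eq:block}
f_1-\sigma_1x_1+\sum_{j=1}^dx_j(f_j-\sigma_jx_{j+1}),\qquad x_{d+1}=1.
\end{equation}
Put $f_j=(\sigma_{j-1}+\sigma_j)/2$ for $1<j<d$, and regard $f_1$ and $f_d$ as variables. If some $x_j$ is forced, the minimization separates at $j$, and the contribution is a function of $f_1$ plus a function of $f_d$.

For the block $p$, use the identity $-2xx'=|x-x'|-x-x'$ on $\{0,1\}^2$ to rewrite \eqref{eq:block} as
$$f_1+f_1'x_1+f_d'x_d+\tfrac12\sum_{j<d}\sigma_j|x_j-x_{j+1}|,$$
where $f_1'=f_1-\frac32\sigma_1$ and $f_d'=f_d-\sigma_d-\frac12\sigma_{d-1}$. Giving each of $f_1',f_d'$ a large positive or a large negative value forces, in turn, the four possible pairs $(x_1,x_d)$. The least value of the last term is then $\frac12\sigma_{d-1}|x_1-x_d|$. So the alternating sum of the contributions over these four choices is $-\sigma_{d-1}$ for the block $p$, and $0$ for every other block.

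By Lemma \ref{lem:lens}, different sets $\mathcal P$ give inequivalent curves. These curves have length at most $C_d'M^{d+1}$, for a constant $C_d'$ independent of $M$. Thus
$$E_N(C_d'M^{d+1})\ge E_5(C_d'M^{d+1})\ge2^{M^d}-1$$
for all $M$. Choosing $d$ with $d/(d+1)>\beta$ proves the theorem.
\end{proof}

\end{document}
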